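\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[Singular C-S model on the real line]{A short proof of the complete classification for the singular C-S model on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\bbr}{\mathbb R}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the classification, due to Zhang and Zhu, of the Cucker-Smale (C-S) dynamics on the real line with weight $|x|^{-\beta}$. For $\beta<1$, it covers uniqueness, the criteria for collision and sticking, and exponential flocking. For $\beta>1$, it covers the uniform lower bound of the distances, the asymptotic clusters and their velocities. For $\beta=1$, it covers the uniform lower bound and exponential flocking. The proof rests on the monotonicity of the first order system and on an identity for the total interaction across a gap. The clusters are read off from the limit of this identity as time tends to infinity.
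\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Flocks of birds and schools of fish reach a common velocity without a leader. A standard description of this phenomenon is the Cucker-Smale (C-S) model \cite{CS}. On the real line and with a singular communication weight, it reads
\begin{equation}\label{A1}
\dot x_i=v_i,\qquad \dot v_i=\frac{\kappa}{N}\sum_{j\ne i}\psi(x_j-x_i)(v_j-v_i),\qquad \psi(r)=|r|^{-\beta},
\end{equation}
where $i=1,\dots,N$, $N\ge2$, $\kappa>0$ and $\beta>0$. Flocking for long range weights was studied in \cite{HL}. For $\beta<1$, weak solutions were constructed in \cite{P}, and for $\beta\ge1$, collisions in finite time were excluded in \cite{CCMP}. For regular weights on the line, the model was reduced to a first order system in \cite{HPZ}, and an algorithm predicting its clusters was found in \cite{HKPZ}; see also \cite{BHK}. Building on these works, Zhang and Zhu \cite{ZZ} classified the dynamics of \eqref{A1} by answering the following questions.

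\begin{itemize}
\item (Q1) For $\beta<1$, is the solution unique, which particles collide or stick, and how fast does the flock settle?
\item (Q2) For $\beta\ge1$, do the particles keep a positive distance uniformly in time?
\item (Q3) For $\beta>1$, which clusters form, and with which velocities?
\end{itemize}

Their proof of uniqueness proceeds from one collision to the next. Their lower bound is an induction over all $N(N-1)/2$ mutual distances. Their cluster theorem takes three appendices, which exclude oscillations, treat the case of one cluster, and then show by contradiction that each predicted group stays together and leaves the others. Shorter arguments have since appeared for some parts. For $\beta<1$, contraction estimates are given in \cite{CZ} and \cite[Section 2]{G}, and the latter derives uniqueness from monotonicity. Distance bounds for a more general model are given in \cite[Section 4]{B}. We know of no other proof of the cluster theorem for $\beta>1$.

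The purpose of this paper is to prove the whole classification by one elementary argument. Let $\Phi$ be an odd primitive of $\psi$. Summing the first order system over the $k$ leftmost particles gives
\[
\frac{\kappa}{N}\sum_{i\le k<j}\Phi(x_j-x_i)=\sum_{i\le k}(v_i-\nu_i),
\]
where the $\nu_i$ are constants. The right-hand side is bounded, and this has three consequences. First, if $\beta\le1$, then $\Phi(+\infty)=+\infty$, so no gap can become large and the particles flock (Theorems \ref{T3.1} and \ref{T5.1}). Second, if $\beta\ge1$, then $\Phi(0+)=-\infty$, so no gap can become small (Theorem \ref{T4.1}). Third, if $\beta>1$, the right-hand side converges, and its limit tells whether the $k$-th gap stays bounded or tends to infinity. This gives the clusters, their velocities and the critical coupling strength together, including the borderline cases (Theorem \ref{T4.2} and Corollary \ref{C4.1}). These results contain Theorems 3.1, 4.1, 4.2, 4.3 and 5.1 of \cite{ZZ}, in the numbering of the arXiv version. Two statements of \cite{ZZ} need a small correction, given in Remarks \ref{R3.1} and \ref{R4.2}.

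Several ingredients are known. The monotonicity in Lemma \ref{L2.1} is used in \cite{CZ,G}. Sums over the leftmost particles appear in \cite{HKPZ,ZZ}, where they serve to compare centers of mass. Lemma \ref{L3.1} condenses \cite[Lemma 3.1]{ZZ}, and Lemma \ref{L4.1} is the symmetric case of the argument of Hendrickx and Tsitsiklis \cite{HT}. Descriptions of clusters by averaged drifts or convex envelopes are familiar for sticky alignment dynamics \cite{LT,G} and for rank-based diffusions \cite{R}. Our contribution is to use the above identity as a two-sided estimate of each gap, at finite and at infinite time, and to obtain the convergence of each cluster from monotonicity. All these ingredients are proved below, and from the theory of ODE we use only Peano's theorem and the continuation principle.

Section \ref{sec:2} contains the first order system and the estimates common to all cases. Sections \ref{sec:3}, \ref{sec:4} and \ref{sec:5} treat the lower, higher and critical orders of singularity. Section \ref{sec:6} is a summary.

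\section{Preliminary}\label{sec:2}

In this section, we recall the first order reduction, fix the terminology and prove the basic estimates.

\subsection{Derivation of the first order system}
Let $\Phi$ be the odd function given for $r>0$ by
\[
\Phi(r)=
\begin{cases}
r^{1-\beta}/(1-\beta), & 0<\beta<1,\\
\log r, & \beta=1,\\
\Phi^\infty\,(1-r^{1-\beta}), & \beta>1,\quad \text{where } \Phi^\infty:=1/(\beta-1),
\end{cases}
\]
with $\Phi(0)=0$ if $\beta<1$. Then $\Phi'=\psi$ away from the origin. We write $\Phi^{-1}$ for the inverse of $\Phi$ on $(0,\infty)$. As long as the particles are apart, \eqref{A1} with data $(X^0,V^0)$ is equivalent, by one integration, to
\begin{equation}\label{B1}
\dot x_i=\nu_i+\frac{\kappa}{N}\sum_{j\ne i}\Phi(x_j-x_i),\qquad i=1,\dots,N,
\end{equation}
with the natural velocities
\begin{equation}\label{B2}
\nu_i=v_i^0-\frac{\kappa}{N}\sum_{j\ne i}\Phi(x_j^0-x_i^0).
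\end{equation}
For $\beta<1$, the equivalence persists through collisions (Corollary \ref{C3.1}). For $\beta\ge1$, the initial positions are distinct and labelled in increasing order. Accordingly, the phase space of $n$ particles is
\[
\Omega_n=\bbr^n\quad(\beta<1),\qquad \Omega_n=\{x_1<\dots<x_n\}\quad(\beta\ge1).
\]
A solution of \eqref{B1} is a $C^1$ curve $X$ in $\Omega_N$, and $V=\dot X$. Since the vector field is continuous on $\Omega_N$, there is a solution on a maximal interval $[0,T)$, and $T<\infty$ is possible only if it leaves every compact subset of $\Omega_N$. After a Galilean change of variables, we assume throughout that
\begin{equation}\label{B3}
\sum_{i=1}^N x_i^0=\sum_{i=1}^N\nu_i=0.
\end{equation}
Since $\Phi$ is odd, $X(t)$ and $V(t)$ then have zero sum at all times.

\subsection{Preliminary concepts and notations}
We denote the Euclidean norm by $|\cdot|$, and we set $\nu=(\nu_1,\dots,\nu_N)$ and $D_x=\max_{i,j}|x_i-x_j|$. If the particles are in increasing order, $g_k=x_{k+1}-x_k$ is the $k$-th gap. For integers $n<m$ and a vector $y$, we write
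\[
(n,m]=\{n+1,\dots,m\},\qquad \bar y^{(n,m]}=\frac1{m-n}\sum_{i=n+1}^m y_i.
\]
The following notions are taken from \cite{HKPZ} and \cite{P} respectively, the second in the form in which we use it.

\begin{definition}\label{D2.1}
A nonempty set $\mathcal I$ of indices is a \emph{maximal cluster} if, as $t\to\infty$, $x_j-x_i$ has a finite limit for $i,j\in\mathcal I$, and $|x_j-x_i|\to\infty$ for $i\in\mathcal I$, $j\notin\mathcal I$.
\end{definition}

\begin{definition}\label{D2.2}
Let $\beta<1$. A \emph{collision time} of a $C^1$ curve $X$ is a boundary point of one of the sets $\{t:x_i(t)=x_j(t)\}$. The curve is a \emph{piecewise weak solution} of \eqref{A1} if its collision times form a locally finite set, and between them $V=\dot X$ is locally absolutely continuous and satisfies \eqref{A1} almost everywhere, the terms with $x_j=x_i$ being omitted.
\end{definition}

\subsection{Basic estimates}
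For $X\in\Omega_n$, define $H(X)\in\bbr^n$ by $H_i(X)=\sum_{j\ne i}\Phi(x_j-x_i)$. Thus \eqref{B1} reads $\dot X=\nu+\frac\kappa N H(X)$.

\begin{lemma}\label{L2.1}
Let $R>0$, and let $X,Y\in\Omega_n$ have zero sum and diameter at most $R$. Then
\[
\langle H(X)-H(Y),X-Y\rangle\le-n\psi(R)|X-Y|^2.
\]
\end{lemma}
\begin{proof}
Put $Z=X-Y$. Since $\Phi$ is odd, the left-hand side equals
\[
-\sum_{i<j}(z_j-z_i)\int_{y_j-y_i}^{x_j-x_i}\psi(r)\,dr.
\]
The interval of integration has signed length $z_j-z_i$, and $\psi\ge\psi(R)$ on it. Finally, $\sum_{i<j}(z_j-z_i)^2=n|Z|^2$ because $Z$ has zero sum.
\end{proof}

\begin{lemma}\label{L2.2}
The solution of \eqref{B1} is unique, and $|V(t)|\le|V^0|$. If $T=\infty$ and $D_x(t)\le R$ for all $t$, where $R>0$, then $X(t)$ has a limit $X^\infty$, and
\begin{equation}\label{B4}
|V(t)|\le|V^0|e^{-\kappa\psi(R)t},\qquad |X(t)-X^\infty|\le\frac{|V^0|}{\kappa\psi(R)}e^{-\kappa\psi(R)t}.
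\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{L2.1}, two solutions with zero sum satisfy
\[
\frac{d}{dt}|X-Y|^2\le-2\kappa\psi(R)|X-Y|^2
\]
whenever their diameters are at most $R$. In particular $|X-Y|$ never increases, which gives uniqueness. Taking $Y(t)=X(t+h)$, dividing $|X-Y|$ by $h$ and letting $h\downarrow0$, we obtain both bounds on $V$. The bound on $X$ follows by integration.
\end{proof}

The next lemma contains the identity announced in the introduction. We set
\[
K=1+\frac{N^{3/2}}{\kappa}\big(|V^0|+|\nu|\big).
\]

\begin{lemma}\label{L2.3}
Fix $t<T$ and label the particles so that $x_1(t)\le\dots\le x_N(t)$. Then, for $0\le k\le N$,
\begin{equation}\label{B5}
\frac{\kappa}{N}\sum_{i\le k<j}\Phi(x_j-x_i)=\sum_{i\le k}(v_i-\nu_i),\qquad \Big|\sum_{i\le k<j}\Phi(x_j-x_i)\Big|\le K.
\end{equation}
If $\beta\le1$, then moreover $D_x(t)\le C_M:=N\Phi^{-1}(K)$.
\end{lemma}
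\begin{proof}
Sum \eqref{B1} over $i\le k$. The terms with $j\le k$ cancel in pairs, which gives the identity. The inequality follows from $|V|\le|V^0|$. For $0<k<N$, the smallest term of the double sum is $\Phi(g_k)$, so $\Phi(g_k)\le K$. If $\beta\le1$, then $\Phi(+\infty)=+\infty$, and hence $g_k\le\Phi^{-1}(K)$.
\end{proof}

\section{Lower order singularity}\label{sec:3}

In this section, $0<\beta<1$. Here $\Omega_N=\bbr^N$ and $V$ is bounded, so $T=\infty$. It remains to describe the collisions.

\begin{lemma}\label{L3.1}
Let $z=x_j-x_i$ and $\delta=\nu_j-\nu_i$.
\begin{enumerate}[(i)]
\item If $\delta\ne0$, then $z$ has at most one zero, and $\dot z=\delta$ there.
\item If $\delta=0$, then $|z|$ is nonincreasing.
\item If $z(0)>0$, then $z$ has a zero if and only if $\delta\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{B1},
\[
\dot z=\delta-\frac{\kappa}{N}\sum_{k=1}^N\big[\Phi(x_j-x_k)-\Phi(x_i-x_k)\big].
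\]
Since $\Phi$ is increasing on $\bbr$, each bracket has the sign of $z$. This gives (ii), and it shows that $\dot z=\delta$ at every zero of $z$. If $\delta\ne0$, the zeros are therefore isolated and all crossed in the same direction. Two consecutive zeros cannot be crossed in the same direction, so (i) follows.

Now let $z(0)>0$. At a first zero we have $\delta=\dot z\le0$. Conversely, let $\delta\le0$. The bracket with $k=i$ equals $\Phi(z)$, so $\dot z\le-\frac\kappa N\Phi(z)$ while $z>0$. This means $\frac{d}{dt}z^\beta\le-\frac{\kappa\beta}{N(1-\beta)}$, so $z$ reaches zero in finite time.
\end{proof}

\begin{theorem}\label{T3.1}
Let $0<\beta<1$. Then \eqref{B1} has a unique global $C^1$ solution, and under \eqref{B3} the following assertions hold.
\begin{enumerate}
\item Let $x_i^0<x_j^0$. If $\nu_i<\nu_j$, the two particles never collide. If $\nu_i>\nu_j$, they collide exactly once. If $\nu_i=\nu_j$, they collide in finite time and stay together afterwards.
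\item We have $D_x(t)\le C_M$ for all $t$. There is an equilibrium $X^\infty$ such that \eqref{B4} holds for every upper bound $R>0$ of $D_x$.
\item If $\nu_i\ne\nu_j$, then $\lim_{t\to\infty}|x_i(t)-x_j(t)|>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Uniqueness and (2) follow from Lemmas \ref{L2.2} and \ref{L2.3}, and (1) follows from Lemma \ref{L3.1}. Letting $t\to\infty$ in \eqref{B1}, we obtain
\[
\nu_i=\frac\kappa N\sum_{k=1}^N\Phi(x_i^\infty-x_k^\infty).
\]
Thus $X^\infty$ is an equilibrium, and $x_i^\infty=x_j^\infty$ implies $\nu_i=\nu_j$. This proves (3).
\end{proof}

\begin{remark}\label{R3.1}
The condition $\nu_i\ne\nu_j$ in (3) is not displayed in \cite[Theorem 3.1(4)]{ZZ}. It is assumed in the lemma on which that assertion is based, and it is necessary by (1). Lemma \ref{L3.1} also shows that all particles merge permanently in finite time if and only if all $\nu_i$ are equal.
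\end{remark}

\begin{corollary}\label{C3.1}
Let $0<\beta<1$. For all initial data, \eqref{A1} has a unique piecewise weak solution. It is the solution of \eqref{B1}--\eqref{B2}, so Theorem \ref{T3.1} applies to it.
\end{corollary}
\begin{proof}
Between collision times, each pair is either always apart or always together. Hence $\frac{d}{dt}\Phi(x_j-x_i)$ is the corresponding term of \eqref{A1}. For a piecewise weak solution, the continuous function $V-\frac\kappa NH(X)$ is therefore constant, which is \eqref{B1}. Conversely, by Lemma \ref{L3.1} the solution of \eqref{B1} has finitely many collision times, and between them we may differentiate \eqref{B1}. Since $x_j-x_i$ is monotone near its zeros, $V$ is absolutely continuous even across these times.
\end{proof}

\section{Higher order singularity}\label{sec:4}

In this section, we first exclude small gaps for $\beta\ge1$. We then determine the clusters for $\beta>1$.

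\subsection{Uniform lower bound}

\begin{theorem}\label{T4.1}
Let $\beta\ge1$ and $x_1^0<\dots<x_N^0$. Then \eqref{B1} has a unique global solution, and there is $C_m>0$ such that
\[
\min_{i\ne j}|x_i(t)-x_j(t)|\ge C_m,\qquad t\ge0.
\]
\end{theorem}
\begin{proof}
On $[0,T)$ we have $\Phi(x_j-x_i)\le B$ for $i<j$. Here $B=\Phi^\infty>0$ if $\beta>1$, and $B=\log C_M>0$ if $\beta=1$, by Lemma \ref{L2.3}. The double sum in \eqref{B5} is at least $-K$ and has fewer than $N^2$ terms, one of which is $\Phi(g_k)$. Therefore $\Phi(g_k)\ge-K-N^2B$. Since $\Phi(0+)=-\infty$, this means
\[
g_k\ge C_m:=\Phi^{-1}(-K-N^2B)>0.
\]
As $V$ is bounded, $X$ stays in a compact subset of $\Omega_N$ on bounded time intervals. Hence $T=\infty$.
\end{proof}

\begin{remark}\label{R4.1}
For $\beta>1$, the constant is $C_m=\big(1+N^2+(\beta-1)K\big)^{-1/(\beta-1)}$. If the $v_i^0$ and $\nu_i$ are bounded independently of $N$, it is of order $N^{-2/(\beta-1)}$. The order obtained in \cite[Remark 4.2]{ZZ} is $\exp\big(-\frac{N^2\log N}{\beta-1}\big)$.
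\end{remark}

\subsection{Multi-cluster formation}
For the rest of this section, $\beta>1$ and $x_1^0<\dots<x_N^0$. We begin with the convergence of the velocities, following \cite{HT}.

\begin{lemma}\label{L4.1}
The limits $w_i=\lim_{t\to\infty}v_i(t)$ exist.
\end{lemma}
\begin{proof}
Let $M_k=\max_{|A|=k}\sum_{i\in A}v_i$ be the sum of the $k$ largest velocities. It is bounded and locally Lipschitz. At a time $t>0$ where it is differentiable, choose a maximizing set $A$. The function $M_k-\sum_{i\in A}v_i$ has a minimum at $t$, so \eqref{A1} gives
\[
\dot M_k=\sum_{i\in A}\dot v_i=\frac\kappa N\sum_{i\in A,\ j\notin A}\psi(x_j-x_i)(v_j-v_i)\le0.
\]
Hence $M_k$ converges, and so does the $k$-th largest velocity $M_k-M_{k-1}$. Each $v_i$ thus has at most $N$ limit points as $t\to\infty$. By continuity, its limit points fill the interval $[\liminf v_i,\limsup v_i]$, which must be a single point.
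\end{proof}

The clustering algorithm of \cite{HKPZ,ZZ} is as follows. Put $n_0=0$. Given $n=n_{l-1}<N$, let $n_l$ be the largest $m\in(n,N]$ such that
\begin{equation}\label{D1}
\bar\nu^{(n,k]}-\bar\nu^{(n,m]}+\kappa\frac{m-k}{N}\Phi^\infty>0\qquad\text{for all } n<k<m.
\end{equation}
The condition is empty for $m=n+1$, so $n_l$ exists. The algorithm ends with $n_{N_c}=N$, and it yields the partition $\mathcal I_l=(n_{l-1},n_l]$, $1\le l\le N_c$.

\begin{theorem}\label{T4.2}
Let $\beta>1$ and $x_1^0<\dots<x_N^0$, and let $X$ be the solution of \eqref{B1}.
\begin{enumerate}[(i)]
\item Each $\mathcal I_l$ is a maximal cluster. In particular, exactly $p$ clusters emerge if and only if $p=N_c$.
\item For every $i\in\mathcal I_l$,
\[
\lim_{t\to\infty}v_i(t)=\bar\nu^{(n_{l-1},n_l]}+\kappa\frac{N-n_{l-1}-n_l}{N}\Phi^\infty.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Put $c=\kappa\Phi^\infty/N$ and $a_i=\nu_i+c(N+1-2i)$, so that
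\begin{equation}\label{D2}
\bar a^{(n,k]}=\bar\nu^{(n,k]}+c(N-n-k).
\end{equation}
Since $\Phi(r)=\Phi^\infty(1-r^{1-\beta})$ and $\sum_{i\le k}(N+1-2i)=k(N-k)$, the identity in \eqref{B5} becomes
\begin{equation}\label{D3}
F_k(t):=c\sum_{i\le k<j}(x_j-x_i)^{1-\beta}=\sum_{i\le k}\big(a_i-v_i(t)\big),\qquad 0\le k\le N.
\end{equation}

\noindent$\bullet$ (Step 1: the gaps.) By Lemma \ref{L4.1}, $F_k$ converges to
\[
L_k=\sum_{i\le k}(a_i-w_i)\ge0,\qquad L_0=L_N=0.
\]
For $0<k<N$, the largest term in $F_k$ comes from $g_k$, so
\[
c\,g_k^{1-\beta}\le F_k\le cN^2g_k^{1-\beta}.
\]
Hence $g_k\to\infty$ if $L_k=0$, and $g_k$ is bounded if $L_k>0$. The zeros of $k\mapsto L_k$ thus cut $(0,N]$ into blocks of bounded diameter whose mutual distances tend to infinity.

\medskip
\noindent$\bullet$ (Step 2: the blocks and their velocities.) Let $n<m$ be consecutive zeros of $k\mapsto L_k$. Since $w_i=\lim x_i(t)/t$, the sequence $(w_i)$ is nondecreasing, and it has a constant value $u$ on the block $(n,m]$. As $L_n=0$, we have
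\[
\bar a^{(n,k]}=\bar w^{(n,k]}+\frac{L_k}{k-n},\qquad n<k\le N.
\]
This is larger than $u$ for $k<m$, equal to $u$ for $k=m$, and at least $u$ for $k>m$. By \eqref{D2}, condition \eqref{D1} says that $\bar a^{(n,k]}>\bar a^{(n,m]}$ for $n<k<m$. So it holds for $m$, and it fails for every $m'>m$, as the choice $k=m$ shows. Starting from $n_0=0$, the algorithm therefore lists exactly the zeros of $L_k$, and the blocks are the sets $\mathcal I_l$. The equality $u=\bar a^{(n,m]}$ is (ii).

\medskip
\noindent$\bullet$ (Step 3: convergence inside a block.) Let $\mathcal I=(n,m]$ be a block and $R>0$ a bound for its diameter. Put $\hat X=(x_i-\bar x^{(n,m]})_{i\in\mathcal I}\in\Omega_{m-n}$. By \eqref{B1},
\[
\frac\kappa NH_i(\hat X)=v_i-\nu_i-\frac\kappa N\sum_{j\notin\mathcal I}\Phi(x_j-x_i),\qquad i\in\mathcal I.
\]
Each term of the last sum tends to $\pm\Phi^\infty$, so $H(\hat X(t))$ converges. Lemma \ref{L2.1} and the Cauchy-Schwarz inequality give
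\[
(m-n)\psi(R)\,|\hat X(t)-\hat X(s)|\le|H(\hat X(t))-H(\hat X(s))|\to0\qquad(s,t\to\infty).
\]
Thus $\hat X(t)$ converges, which completes the proof of (i).
\end{proof}

\subsection{Critical coupling strength and the second order model}
Since collisions do not occur, \eqref{A1} is equivalent to \eqref{B1}--\eqref{B2} for all time. Theorems \ref{T4.1} and \ref{T4.2} therefore hold for \eqref{A1}, with $\nu$ given by \eqref{B2}. Because this $\nu$ depends on $\kappa$, the two models have different thresholds.

\begin{corollary}\label{C4.1}
Let $\beta>1$ and $x_1^0<\dots<x_N^0$, and assume \eqref{B3}. A single cluster emerges if and only if $\kappa>\kappa_c$, where
\begin{align*}
\kappa_c&=\max_{0<k<N}\frac{-N\sum_{i\le k}\nu_i}{k(N-k)\Phi^\infty}&&\text{for \eqref{B1} with $\nu$ fixed},\\
\kappa_c&=\max_{0<k<N}\frac{-N\sum_{i\le k}v_i^0}{\Phi^\infty\sum_{i\le k<j}(x_j^0-x_i^0)^{1-\beta}}&&\text{for \eqref{A1} with $(X^0,V^0)$ fixed}.
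\end{align*}
\end{corollary}
\begin{proof}
By Theorem \ref{T4.2}, there is one cluster if and only if \eqref{D1} holds with $n=0$ and $m=N$, that is, if and only if $\sum_{i\le k}a_i>0$ for $0<k<N$. This sum equals $\sum_{i\le k}\nu_i+ck(N-k)$. By \eqref{D3} at $t=0$, it also equals $\sum_{i\le k}v_i^0+F_k(0)$. Solving for $\kappa$ gives the two formulas.
\end{proof}

\begin{remark}\label{R4.2}
The threshold is called positive in \cite[Corollary 4.1]{ZZ}, but it need not be. For instance, if $v_1^0>\dots>v_N^0$, then $\kappa_c<0$ and one cluster emerges for every $\kappa>0$, as is also observed in \cite[Remark 5.1]{ZZ}.
\end{remark}

\section{Critical order of singularity}\label{sec:5}

For $\beta=1$, the function $\Phi$ is unbounded both at the origin and at infinity, so both bounds on the gaps apply.

\begin{theorem}\label{T5.1}
Let $\beta=1$ and $x_1^0<\dots<x_N^0$, and assume \eqref{B3}. Then \eqref{A1} has a unique global solution, and the following assertions hold.
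\begin{enumerate}
\item $C_m\le|x_i(t)-x_j(t)|\le C_M$ for all $i\ne j$ and $t\ge0$.
\item There is an equilibrium $X^\infty$ such that \eqref{B4} holds for every upper bound $R$ of $D_x$.
\end{enumerate}
\end{theorem}
\begin{proof}
Existence, uniqueness and (1) follow from Theorem \ref{T4.1} and Lemma \ref{L2.3}. Lemma \ref{L2.2} then gives \eqref{B4}. By (1), $X^\infty\in\Omega_N$, so letting $t\to\infty$ in \eqref{B1} shows that $X^\infty$ is an equilibrium.
\end{proof}

\section{Summary}\label{sec:6}

We have proved the classification of \cite{ZZ} for all $\beta>0$. Monotonicity gives uniqueness, the bound on the velocities and the convergence of each cluster. The identity \eqref{B5} bounds the gaps from above when $\beta\le1$ and from below when $\beta\ge1$, and for $\beta>1$ its limit identifies the clusters. The argument also gives a lower bound that is polynomial in $N$ and an explicit critical coupling strength for the second order model. It depends on the first order reduction and on the ordering of the particles, so it does not apply in higher dimensions.

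\end{document}
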